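\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Intersection matrices and elliptic curve configurations]
{Harbourne constants, intersection matrices and elliptic curve configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using branched covers and the Miyaoka--Yau inequality, Roulleau proved that
elliptic curve configurations on an Abelian surface satisfy an inequality of
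Hirzebruch type and have Harbourne index at least $-4$. We obtain both
theorems from the trace and the rank of a rescaled intersection matrix. The
proof allows one to replace $4$ by the Picard number. As a consequence, the
square of an elliptic curve without complex multiplication has elliptic
$H$-constant $-3$.
\end{abstract}

\maketitle

\section*{Introduction}

Harbourne constants, or $H$-constants, record how negative a curve can be
made by blowing up points, on average per point. They were defined in
\cite{BDHH} in connection with the bounded negativity problem, which asks for
a lower bound on the self-intersections of the reduced curves on a given
smooth complex projective surface $X$.

Let $C\subset X$ be a reduced curve and let $\cP\subset X$ be a set of
$s\geq1$ points. Write $m_p$ for the multiplicity of $C$ at $p$, and $\bar C$
for the strict transform of $C$ in the blow-up of $\cP$. One sets
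\[
H(C,\cP)=\frac{\bar C^{2}}{s}=\frac1s\Big(C^{2}-\sum_{p\in\cP}m_p^{2}\Big),
\qquad H(C)=\inf_{\cP}H(C,\cP).
\]
The number $H(C)$ is the $H$-index of $C$. Its infimum over all reduced
curves is the $H$-constant $H_X$. Its infimum over the \emph{elliptic curve
configurations}, that is, the finite unions of smooth curves of genus one, is
the elliptic $H$-constant $H_{El,X}$ (with $\inf\emptyset=+\infty$). We write
$t_k$ for the number of $k$-points of $C$, meaning points with $m_p=k$, and
\[
f_0=\sum_{k\geq2}t_k,\qquad f_1=\sum_{k\geq2}kt_k,\qquad
f_2=\sum_{k\geq2}k^{2}t_k .
\]

For unions of lines in $\PP^2$, the numbers $t_k$ are constrained by
Hirzebruch's inequalities (see \cite{Hirz86}), and this leads to the bound
$H(C)\geq-4$ of \cite{BDHH}. Roulleau found the counterparts of these facts
for complex Abelian surfaces. Our aim is an elementary proof of his two main
results, \cite[Theorems 1 and 2]{Roulleau}.

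\begin{thm}[Roulleau]\label{thm:H}
Let $A$ be an Abelian surface.
\begin{enumerate}
\item[i)] If $C\subset A$ is an elliptic curve configuration with $f_0>0$,
then every nonempty finite set $\cP\subset A$ satisfies
\[
H(C,\cP)\geq H(C)=-\frac{f_1}{f_0}\geq\frac{t_2+\frac14t_3}{f_0}-4\geq-4 .
\]
One has $H(C)=-4$ exactly when every singular point of $C$ is a $4$-point.
\item[ii)] $H_{El,A}\geq-4$.
\item[iii)] Every Abelian surface $B$ isogenous to $A$ has $H_B=H_A$ and
$H_{El,B}=H_{El,A}$.
\end{enumerate}
\end{thm}

The bound $-4$ is attained by examples of Hirzebruch \cite{Hirz84} and
Holzapfel \cite{Holzapfel}. The inequality $f_1\leq4f_0$ already occurs in
\cite{Holzapfel}, in the study of ball quotients.

\begin{thm}[Roulleau]\label{thm:Hirz}
Every elliptic curve configuration on an Abelian surface satisfies
\[
t_2+\frac34t_3\geq\sum_{k\geq5}(2k-9)t_k .
\]
\end{thm}

The proof in \cite{Roulleau} pulls $C$ back by an isogeny, constructs
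$(\ZZ/n\ZZ)^d$-covers by a theorem of Namba, computes the Chern numbers of
their resolutions, and applies Miyaoka's refinement \cite{Miyaoka} of the
Miyaoka--Yau inequality for $n=2$ and $n=3$. The method is extended to other
surfaces in \cite{PRS}. The covers can be avoided by using Langer's orbifold
Miyaoka--Yau inequality, as is done for plane curves in \cite{Langer,Pokora},
but the difficulty then lies in that inequality. We use neither covers nor any
inequality between Chern numbers. They are replaced by the following
statement, whose proof is a few lines of linear algebra.

\begin{thm}\label{thm:rho}
On an Abelian surface of Picard number $\rho$, every elliptic curve
configuration satisfies
\[
f_2\leq\rho f_1\leq4f_1 .
\]
\end{thm}

The constant $4$ thus appears as the Hodge number $h^{1,1}$ of an Abelian
surface. The bound $f_2\leq4f_1$ could also be extracted from \cite{Langer}.
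What is new, to our knowledge, is the proof and the dependence on $\rho$. The
latter gives:

\begin{cor}\label{cor:rho}
An Abelian surface $A$ of Picard number $\rho$ has $H_{El,A}\geq-\rho$. If
$A$ is isogenous to the square of an elliptic curve without complex
multiplication, then $H_{El,A}=-3$. If $H_{El,A}<-3$, then $A$ is isogenous
to the square of an elliptic curve with complex multiplication.
\end{cor}

The work closest in spirit is that of de Borbon and Panov \cite{dBP}. They
prove Langer's inequality for lines, and its extension to hyperplanes, from
the Kempf--Ness theorem and the frame-potential inequality. Kroeker and Lund
\cite{KL} give a similar argument, which builds on the design matrix method
(see \cite{DSW}). Those proofs first put the arrangement in a balanced
position, a step that we do not need. Our two tools are classical in
combinatorics. The Gram matrix of incidence vectors comes from Bose's proof of
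Fisher's inequality \cite{Bose}. Bounding the largest eigenvalue of a
traceless matrix by means of the smallest one is the idea behind Hoffman's
bound for the chromatic number \cite{Hoffman}.

Section \ref{sec:matrix} contains the proofs of Theorems \ref{thm:rho} and
\ref{thm:Hirz}, and Section \ref{sec:H} those of Theorem \ref{thm:H} and
Corollary \ref{cor:rho}. Section \ref{sec:remarks} comments on curves of
higher genus and on line arrangements.

\section{Arrangements of elliptic curves and their intersection matrices}
\label{sec:matrix}

Let $C=E_1+\dots+E_d$ be an elliptic curve configuration on an Abelian
surface $A$. We need two standard facts about $A$ (see \cite{BL}). First,
\[
\rho=\dim_{\RR}\NS(A)\otimes\RR\leq h^{1,1}(A)=4 .
\]
Second, each $E_i$ is a translate of a one-dimensional subtorus. It is
therefore disjoint from a general translate of itself, and it is determined by
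one of its points together with the tangent line there. Hence distinct
components meet transversally, $m_p$ is the number of components through $p$,
and
\begin{equation}\label{eq:int}
E_i^{2}=0,\qquad E_i\cdot E_j=\#(E_i\cap E_j)\quad\text{for }i\neq j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Let $S=\Sing(C)$, which we may assume to be nonempty, and let
$n_i=\#(S\cap E_i)$. Deleting the components with $n_i=0$ changes no $t_k$
with $k\geq2$, so we assume that all $n_i$ are positive. Let $v_i$ be the
indicator vector of $S\cap E_i$ in the Euclidean space $\RR^{S}$. Consider the
real symmetric matrix
\[
M=\Big(\frac{E_i\cdot E_j}{\sqrt{n_in_j}}\Big)_{1\leq i,j\leq d}.
\]
It has three properties.
\begin{enumerate}
\item[a)] Its trace is $0$, because $E_i^{2}=0$.
\item[b)] Its rank is at most $\rho$, because it is the intersection matrix
of the classes $E_i/\sqrt{n_i}$ in $\NS(A)\otimes\RR$.
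\item[c)] Its eigenvalues are at least $-1$, because by \eqref{eq:int} the
matrix $I+M$ is the Gram matrix of the unit vectors $v_i/\sqrt{n_i}$.
\end{enumerate}
By a) and b), a nonzero eigenvalue of $M$ is minus the sum of at most
$\rho-1$ other eigenvalues, counted with multiplicity. By c), it is at most
$\rho-1$. So all eigenvalues of $I+M$ are at most $\rho$. For
$x=(\sqrt{n_1},\dots,\sqrt{n_d})^{T}$ this gives
\[
\|v_1+\dots+v_d\|^{2}=x^{T}(I+M)x\leq\rho\|x\|^{2}=\rho\,(n_1+\dots+n_d).
\]
The coordinate of $v_1+\dots+v_d$ at $p\in S$ is $m_p$. Hence the left side is
$\sum_{p\in S}m_p^{2}=f_2$, and $n_1+\dots+n_d=\sum_{p\in S}m_p=f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hirz}]
The inequality $f_2\leq4f_1$ says that $\sum_{k\geq2}k(k-4)t_k\leq0$, that is,
\begin{equation}\label{eq:quadratic}
t_2+\frac34t_3\geq\sum_{k\geq5}\Big(\frac{k^{2}}4-k\Big)t_k .
\end{equation}
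It remains to note that $\frac14k^{2}-k=(2k-9)+\frac14(k-6)^{2}\geq2k-9$.
\end{proof}

\begin{rem}
Let $\zeta=e^{i\pi/3}$ and $A=(\CC/\ZZ[\zeta])^{2}$, with coordinates $z,w$.
Hirzebruch's configuration \cite{Hirz84} consists of the curves $z=0$, $w=0$,
$w=z$ and $w=\zeta z$. Since $\zeta$ and $1-\zeta$ are units of $\ZZ[\zeta]$,
any two of them meet only at the origin. All entries of $I+M$ are then equal
to $1$, the eigenvalues of $M$ are $3,-1,-1,-1$, and $f_2=4f_1=16$.
\end{rem}

\section{The $H$-index and the $H$-constants of Abelian surfaces}
\label{sec:H}

\begin{proof}[Proof of Theorem \ref{thm:H}]
i) Put $h=f_1/f_0$. Since $f_2\leq4f_1$, we have
\[
\sum_{k\geq2}(k-4)^{2}t_k=f_2-8f_1+16f_0\leq16f_0-4f_1 .
\]
Dividing by $4f_0$, we get
\begin{equation}\label{eq:variance}
4-h\geq\frac1{4f_0}\sum_{k\geq2}(k-4)^{2}t_k
\geq\frac{t_2+\frac14t_3}{f_0}\geq0 .
\end{equation}
In particular $h=4$ forces $t_k=0$ for all $k\geq2$ other than $4$. The
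converse is clear, as $h$ is the mean multiplicity of the singular points.

It remains to show that $H(C)=-h$. Let $S=\Sing(C)$. By \eqref{eq:int},
\[
C^{2}=\sum_{p\in S}m_p(m_p-1)=f_2-f_1 .
\]
Since $2\leq h\leq4$, the number $m_p^{2}-h$ is nonnegative for $p\in S$ and
negative for $p\notin S$. For every set $\cP$ of $s\geq1$ points we therefore
have
\[
s\,\big(H(C,\cP)+h\big)=C^{2}-\sum_{p\in\cP}(m_p^{2}-h)
\geq C^{2}-\sum_{p\in S}(m_p^{2}-h)=0,
\]
with equality for $\cP=S$. Together with \eqref{eq:variance}, this proves i).

ii) By i), only the configurations with $f_0=0$ are left. For these $C^{2}=0$
and $m_p\leq1$ for all $p$, so $H(C,\cP)\geq-1$.

iii) Here we follow the argument of \cite{Roulleau}. An isogeny
$\phi:A\to B$ is \'etale, say of degree $n$. If $D\subset B$ is a reduced
curve, then $\phi^{*}D$ is reduced and $(\phi^{*}D)^{2}=nD^{2}$. Each
$p\in B$ has $n$ preimages, and at each of them $\phi^{*}D$ has the
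multiplicity of $D$ at $p$. Thus
\[
H(\phi^{*}D,\phi^{-1}(\cP))=H(D,\cP)
\]
for every nonempty finite set $\cP\subset B$, and $H_A\leq H_B$. A finite
\'etale cover of an elliptic curve is a disjoint union of elliptic curves, so
also $H_{El,A}\leq H_{El,B}$. An isogeny $B\to A$ gives the opposite
inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rho}]
If $f_0=0$, then $H(C)\geq-1\geq-\rho$. If $f_0>0$, the Cauchy--Schwarz
inequality and Theorem \ref{thm:rho} give
$f_1^{2}\leq f_0f_2\leq\rho f_0f_1$, so $H(C)=-f_1/f_0\geq-\rho$.

For the other two assertions $A$ contains an elliptic curve. By Poincar\'e's
reducibility theorem and Theorem \ref{thm:H} iii), we may assume that $A$ is a
product $E\times E'$ of elliptic curves. Then $\rho=2+\rank\Hom(E,E')$. This
equals $4$ if $E$ and $E'$ are isogenous and have complex multiplication, and
is at most $3$ otherwise. So $H_{El,A}\geq-3$ outside the first case. Finally,
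as observed in \cite{Roulleau}, the two axes and the diagonal of $E\times E$
form a configuration whose only singularity is a $3$-point. Its $H$-index is
$-3$.
\end{proof}

\section{Remarks on other configurations}\label{sec:remarks}

\subsection{Curves of higher genus}

The proof of $f_2\leq\rho f_1$ uses only that the components are smooth, meet
transversally and have self-intersection $0$. Under these hypotheses it is
valid on any smooth projective surface over an algebraically closed field.

On the way to Theorems \ref{thm:H} and \ref{thm:Hirz}, Roulleau also obtains
a version of Theorem \ref{thm:Hirz}, with an additional genus term, for smooth
components of arbitrary genus on an Abelian surface. We do not reprove that
version. A component of genus $g\geq2$ has self-intersection $2g-2>0$, so
property a) fails.

\subsection{Comparison with line arrangements}

The coefficients $\frac14k^{2}-k$ in \eqref{eq:quadratic} are those of
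Bojanowski's form of Langer's inequality for lines (see \cite{Pokora}). The
analogy extends to weights. Taking $x_i=a_i\sqrt{n_i}$ in the proof of Theorem
\ref{thm:rho}, we obtain
\[
\sum_{p\in\Sing(C)}\Big(\sum_{i:\,p\in E_i}a_i\Big)^{2}
\leq\rho\sum_{i=1}^{d}n_ia_i^{2}
\qquad\text{for all }a_1,\dots,a_d\in\RR .
\]
This is the Abelian counterpart of the nonpositivity of the Hirzebruch
quadratic form \cite[Theorem A]{dBP}. There the weights are subject to a
stability condition, while here they are arbitrary.

\end{document}
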